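\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\pp}{\mathbb P_p}
\newcommand{\E}{\mathbb E_p}
\newcommand{\C}{\mathscr C}
\newcommand{\tree}{\mathscr T}
\newcommand{\orig}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}
\renewcommand{\O}{\mathcal O}

\numberwithin{equation}{section}

\title{Three terms of the critical point of site percolation,\\ without the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heydenreich and Matzke used the lace expansion to find the first three terms of the critical point of site percolation on $\Zd$ as $d\to\infty$. We give a short proof of their theorem that needs only the BK inequality, Russo's formula and the sharpness of the phase transition.
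\end{abstract}

\section{Introduction}\label{sec:intro}

In site percolation on $\Zd$, the sites are independently \emph{occupied} with probability $p$ and \emph{vacant} with probability $1-p$. The \emph{critical point} $p_c=p_c(d)$ is the infimum of those $p$ for which the origin has positive probability to lie in an infinite connected set of occupied sites. No formula for $p_c(d)$ is known for $d\ge2$, but series methods predict its expansion in powers of $1/(2d)$. Four terms go back to Gaunt, Sykes and Ruskin~\cite{GSR76}, and Mertens and Moore~\cite{MM18} added two more. The first three terms were proved by Heydenreich and Matzke~\cite{HM22}.

\begin{theorem}[Three terms of $p_c$]\label{thm:main}
As $d\to\infty$,
\[ p_c(d)=(2d)^{-1}+\frac52(2d)^{-2}+\frac{31}{4}(2d)^{-3}+\O\big((2d)^{-4}\big). \]
\end{theorem}

The proof in~\cite{HM22} has two layers. It starts from the lace expansion for site percolation and the infra-red bound, both established in~\cite{HM20}. It then evaluates three lace-expansion coefficients through a long analysis of cases. The proof given here replaces both layers and uses no result of either paper. The first layer becomes a short induction. The second becomes a count of squares and hexagons in a single percolation cluster, in which the only case analysis is a table with nine entries.

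\paragraph{Related expansions.}
The leading term of $p_c$ was obtained without the lace expansion by Kesten~\cite{Kes90} and by Bollob\'as and Kohayakawa~\cite{BK94}, with errors too large to detect the second term. For bond percolation, three terms were derived from the lace expansion by Hara and Slade~\cite{HS95} and by van der Hofstad and Slade~\cite{HS06}. For bond percolation on the hypercube, van der Hofstad and Nachmias~\cite{HN12} prove a one-sided three-term bound by other means, and they ask for a proof of the expansion that avoids the lace expansion. Closest in spirit to our count is the work of Eslava, Penington and Skerman~\cite{EPS21}. They study a branching process with deletions and mergers that imitates the exploration of a bond percolation cluster, the link to percolation being heuristic.

\paragraph{Mean-field bounds without the lace expansion.}
We need to know how fast the mean cluster size diverges at $p_c$. Aizenman and Newman~\cite{AN84} reduced this question to a bound on the triangle diagram, which Hara and Slade~\cite{HS90} proved for bond percolation by the lace expansion. Other approaches to mean-field behaviour are due to Duminil-Copin and Panis~\cite{DP24}, to Duminil-Copin, Markar, Panis and Slade~\cite{DMPS26}, and to Blanc-Renaudie~\cite{BR26}. Section~\ref{sec:meanfield} has the same outline as~\cite{DMPS26}, which treats spread-out bond percolation in dimension $d>6$: one increases $p$ and plays a sprinkling inequality (see~\cite[Lemma~2.4]{Hut19}) against the differential inequality of~\cite{AN84}. Since our dimension is large, one Fourier estimate, Lemma~\ref{lem:doubling}, can take the place of the pointwise analysis of the two-point function. It exploits the growth of the level sets of a characteristic function, an idea familiar from anti-concentration theory~\cite{Hal77}. We are not aware of an earlier use of this estimate in percolation.

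\subsection{Strategy of proof and outline}

Explore the cluster of the origin breadth first. When a site has its turn, some of its $2d$ neighbours have been tested already, and we call these \emph{old}. Each of the others becomes a child with probability $p$. In a large finite tree, the average number of children is almost exactly one. Hence, when the mean cluster size is large, $1/p$ is close to $2d$ minus the average number of old neighbours.

We use this relation at $p=p_c-(2d)^{-4}$, which differs from $p_c$ by no more than the permitted error. At this point the mean cluster size has order $d^3$. This is large enough for the relation to be accurate, and small enough for long cycles to be removed by a crude union bound.

Section~\ref{sec:prelim} fixes the notation and defines the exploration. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from two propositions. The first, on the size of the cluster, is proved in Section~\ref{sec:meanfield}. The second, on the number of old neighbours, is proved in Section~\ref{sec:old}.

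\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We put
\[ \Omega=2d,\qquad s=1/\Omega. \]
The dimension is always assumed to be sufficiently large, and the constants in $\O(\cdot)$ are absolute. We write $|x|$ for the $\ell^1$ norm, $x\sim y$ if $|x-y|=1$, and $\delta$ and $J$ for the indicator functions of $\{\orig\}$ and $\{x:x\sim\orig\}$. The convolution power $J^{*n}(x)$ counts $n$-step walks from $\orig$ to $x$. Such a walk consists of $|x|$ steps that are determined by $x$ up to their order, and of $(n-|x|)/2$ pairs of opposite steps. Therefore
\begin{equation}\label{eq:walks}
J^{*n}(x)\le n!\,\Omega^{\lfloor (n-|x|)/2\rfloor}.
\end{equation}

A nearest-neighbour path is \emph{occupied} if all its interior sites are occupied, and $x\leftrightarrow y$ means that an occupied path joins $x$ to $y$. This event does not depend on the states of $x$ and $y$, and it always holds if $|x-y|\le1$. The \emph{cluster} $\C$ consists of $\orig$ and all occupied sites $x$ with $\orig\leftrightarrow x$.

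\begin{definition}[Two-point function, triangle and square]
Let $\tau_p(x)=\pp(\orig\leftrightarrow x)$ and
\[ X(p)=\sum_{x\in\Zd}\tau_p(x),\qquad \chi(p)=\E|\C|=1+p\big(X(p)-1\big),\qquad T(p)=\tau_p^{*3}(\orig),\qquad S(p)=\tau_p^{*4}(\orig). \]
\end{definition}

All these quantities are non-decreasing in $p$, and we omit $p$ when it is fixed. Since $\tau_0=\delta+J$,
\begin{equation}\label{eq:initial}
X(0)=\Omega+1,\qquad T(0)=3\Omega+1,\qquad S(0)=\O(\Omega^2).
\end{equation}

\subsection{Standard results}

We use three classical facts, all valid in every dimension. For the first two, see~\cite[Chapter~2]{Gri99}.
\begin{itemize}
\item \emph{The BK inequality}~\cite{BK85}. Given finitely many families of paths, the probability that one can pick an occupied path from each, with pairwise disjoint interiors, is at most the product of the probabilities that the individual families contain an occupied path.
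\item \emph{Russo's formula.} For an increasing event $A$, the lower right derivative of $p\mapsto\pp(A)$ is at least $\sum_u\pp(u\text{ is pivotal for }A)$. Here $u$ is pivotal if $A$ holds when $u$ is made occupied and fails when $u$ is made vacant.
\item \emph{Sharpness}~\cite{Men86,AB87}. We have $p_c=\sup\{p: X(p)<\infty\}$.
\end{itemize}

\subsection{The breadth-first exploration}

Let $0<p<p_c$, and fix a total order $<$ on the $\Omega$ unit vectors. Start with a queue containing only $\orig$, which counts as tested. As long as the queue is non-empty, remove its first site $x$; this is the \emph{turn} of $x$. Go through the neighbours $x+a$ in increasing order of $a$, and test those that have not been tested before. The ones found occupied are the \emph{children} of $x$, and they join the end of the queue.

This produces a spanning tree $\tree$ of $\C$, rooted at $\orig$. We write $x'\prec x$ if $x'$ has its turn before $x$. Three properties are immediate from the construction.
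\begin{enumerate}
\item[(E1)] Sites join the queue in the order $\prec$. This order compares their tree paths from the root, first by length and then lexicographically by steps.
\item[(E2)] A site $y\ne\orig$ is tested if and only if $\orig\leftrightarrow y$. It is then tested by its $\prec$-first neighbour in $\C$.
\item[(E3)] Given all earlier tests, a test finds an occupied site with probability $p$.
\end{enumerate}

\begin{definition}[Old neighbours, averages and densities]
A neighbour of $x\in\C$ is \emph{old} if it was tested before the turn of $x$. Let $N(x)$ be the number of old neighbours of $x$. The \emph{average} of a random function $g$ on $\C$ is
\[ \av g=\frac1\chi\,\E\sum_{x\in\C}g(x). \]
The \emph{density} of a random collection of objects is their expected number divided by $\chi$.
\end{definition}

The total number of tests is $\sum_{x\in\C}(\Omega-N(x))$, and by (E2) its expectation is $X-1=(\chi-1)/p$. This is the usual relation between the volume and the perimeter of a cluster. We record it as
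\begin{equation}\label{eq:balance}
p\,(\Omega-\av N)=1-1/\chi.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem follows from the next two propositions.

\begin{prop}[Distance to the critical point]\label{prop:meanfield}
We have $p_c>0$ and, uniformly in $p\in[0,p_c)$,
\[ \frac1{X(p)}\le p_c-p\le\frac{1+\O(s)}{X(p)}. \]
\end{prop}

Taking $p=0$ gives $p_c=s+\O(s^2)$. Taking $p=p_c-s^4$ then gives
\begin{equation}\label{eq:regime}
p=s+\O(s^2),\qquad \Omega^4\le X\le2\Omega^4,\qquad 1/\chi=\O(s^3).
\end{equation}

\begin{prop}[Average number of old neighbours]\label{prop:old}
At $p=p_c-s^4$,
\[ \av N=\tfrac52+\tfrac32s+\O(s^2). \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=p_c-s^4$. By~\eqref{eq:balance}, \eqref{eq:regime} and Proposition~\ref{prop:old},
\[ \frac1p=\Omega-\av N+\frac1{p\chi}=\frac1s\Big(1-\tfrac52s-\tfrac32s^2+\O(s^3)\Big). \]
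Hence $p_c=p+s^4=s+\frac52s^2+\big(\frac32+\frac{25}4\big)s^3+\O(s^4)$, and $\frac32+\frac{25}4=\frac{31}4$.
\end{proof}

\section{Bounds on the mean cluster size}\label{sec:meanfield}

In this section we prove Proposition~\ref{prop:meanfield}. We raise $p$ from $0$ in steps of size just below $1/X(p)$. While the triangle $T$ is small, each step multiplies $X$ by a large constant, but multiplies the square $S$ by a smaller one. The increments of $T$ are bounded by a multiple of $S/X$. They therefore decay geometrically, and $T$ remains small.

\subsection{Two inequalities}

The following two lemmas are site versions of known inequalities for bond percolation, from~\cite{Hut19} and~\cite{AN84} respectively. We include the proofs.

\begin{lemma}[Sprinkling]\label{lem:sprinkle}
If $0\le\eps<1/X(p)$ and $p+\eps\le1$, then
\[ \tau_{p+\eps}\le U:=\sum_{n\ge1}\eps^{n-1}\tau_p^{*n}. \]
In particular, $X(p+\eps)<\infty$.
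\end{lemma}

\begin{proof}
Colour the sites independently, black with probability $p$, red with probability $\eps$, and white otherwise. Consider a self-avoiding path from $u_0=\orig$ to $u_n=x$ with no white interior site, whose red interior sites are $u_1,\dots,u_{n-1}$. These sites cut it into $n$ pieces with disjoint black interiors. For fixed $u_1,\dots,u_{n-1}$, such a path exists with probability at most $\eps^{n-1}\prod_{i=1}^n\tau_p(u_i-u_{i-1})$, by independence and the BK inequality. Now sum over the $u_i$ and over $n$.
\end{proof}

\begin{lemma}[Growth of $X$]\label{lem:growth}
If $0\le p<q\le2s$ and $X(q)<\infty$, then
\[ \frac1{X(p)}-\frac1{X(q)}\ge\big(1-11s^2T(q)\big)(q-p). \]
\end{lemma}

\begin{proof}
The function $X$ is monotone, so it is differentiable almost everywhere in $(p,q)$, and the increment of $-1/X$ is at least the integral of $X'/X^2$. It thus suffices to show that $X'\ge(1-11s^2T)X^2$ at every point of differentiability. We call this point $p$ again and put $\tau^\bullet=\delta+p\tau$, a function of total mass $1+pX$.

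Fix $u\neq\orig$. Let $A$ be the set of sites joined to $\orig$ by an occupied path whose interior avoids $u$. This set is almost surely finite, and $u\in A$ if and only if $\orig\leftrightarrow u$. Suppose that $u\in A$, and that an occupied path leads from $u$ to $x\ne u$ without meeting $A$ after its first site. Then $x\notin A$, and so $u$ is pivotal for $\{\orig\leftrightarrow x\}$.

The event $\{A=B\}$ depends only on sites in $B$. Given $A=B\ni u$, the path just described therefore exists with its unconditional probability, which is at least
\[ \tau(x-u)-\sum_{v\in B\setminus\{u\}}\tau(v-u)\,\tau^\bullet(x-v). \]
Indeed, if a self-avoiding occupied path from $u$ to $x$ meets $B\setminus\{u\}$ at $v$, then $v=x$ or $v$ is occupied, and the BK inequality applies. We sum over $x\ne u$ and $u\neq\orig$. By Russo's formula and Fatou's lemma,
\[ X'\ge(X-1)^2-(1+pX)\sum_{u\ne\orig}\sum_{v\ne u}\pp(u,v\in A)\,\tau(v-u). \]

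If $u,v\in A$ are distinct, take self-avoiding occupied paths from $\orig$ to $u$ and from $\orig$ to $v$, the second avoiding $u$. Let $w$ be the last site of the second path that lies on the first. Then $w=\orig$ or $w$ is occupied, so the BK inequality gives
\[ \pp(u,v\in A)\le\sum_w\tau^\bullet(w)\,\tau(u-w)\,\tau(v-w). \]
Consequently $X'\ge(X-1)^2-(1+pX)^2\,T$. Finally, $X,T\ge\Omega$ and $p\le2s$ imply $(X-1)^2\ge(1-2s^2T)X^2$ and $1+pX\le3sX$.
\end{proof}

\subsection{Growth of the triangle and the square}

From now on, $\eta=10^{-5}$. The next lemma is the step in Section~\ref{sec:meanfield} that replaces the lace expansion. Passing from $\tau_p$ to $U$ amplifies the Fourier transform by a factor of more than $10$ only where that transform is close to its maximum. Doubling the frequency shows that this region is too small to matter.

\begin{lemma}[One step]\label{lem:doubling}
Let $p\le2s$, $X(p)<\infty$ and $\eps=(1-\eta)/X(p)$. Then
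\[ S(p+\eps)\le2\cdot10^4\,S(p),\qquad T(p+\eps)\le T(p)+6\cdot10^4\,S(p)/X(p). \]
\end{lemma}

\begin{proof}
Let $U$ be as in Lemma~\ref{lem:sprinkle}. We have $0\le U-\tau=\eps\,\tau*U\le\eps\,U*U$, and hence $U^{*3}\le\tau^{*3}+3\eps\,U^{*4}$. Both claims thus follow from Lemma~\ref{lem:sprinkle} once we show that
\begin{equation}\label{eq:U4}
U^{*4}(\orig)\le2\cdot10^4\,S.
\end{equation}

Write $\widehat f(k)=\sum_xf(x)e^{ik\cdot x}$. Integrals are taken with respect to the uniform probability measure on $(\mathbb R/2\pi\mathbb Z)^d$, so that $S=\int\widehat\tau^{\,4}$ and $U^{*4}(\orig)=\int\widehat U^4$. Let $\mu=\tau/X$, a symmetric probability distribution, and let $r=\widehat\mu$, which is real. Then
\[ \widehat U(k)=\frac{\widehat\tau(k)}{1-(1-\eta)r(k)}. \]
If $r(k)\le0.9$, then $|\widehat U(k)|\le10|\widehat\tau(k)|$. If $r(k)>0.9$, then $|\widehat U(k)|\le X/\eta$. In the second case, $\cos2t=2\cos^2t-1$ and Jensen's inequality give $r(2k)\ge2r(k)^2-1>0.62$, whence $r(k)^2r(2k)^4>1/10$. So for every $k$,
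\begin{equation}\label{eq:pointwise}
\widehat U(k)^4\le10^4\,\widehat\tau(k)^4+10\eta^{-4}\,r(k)^2\,\widehat\tau(2k)^4.
\end{equation}

The function $k\mapsto\widehat\tau(2k)$ is invariant under the shifts by $\pi v$, $v\in\{0,1\}^d$. When integrating the last term, we may therefore replace $r(k)^2$ by
\[ 2^{-d}\sum_{v\in\{0,1\}^d}r(k+\pi v)^2=\sum_{x,y:\ x-y\in2\Zd}\mu(x)\mu(y)e^{ik\cdot(x-y)}\le\max_x\mu(x+2\Zd). \]
Splitting off the first step of a path shows that $\tau\le\delta+J+pJ*\tau$. Each coset of $2\Zd$ has mass at most $2$ under $\delta+J$, and thus at most $2X$ under $J*\tau$. The maximum above is therefore at most $2/X+2p\le6s$. Since $k\mapsto2k$ preserves the uniform measure, integrating~\eqref{eq:pointwise} yields
\[ U^{*4}(\orig)\le\big(10^4+60\eta^{-4}s\big)S. \]
This proves~\eqref{eq:U4} for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meanfield}]
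Lemma~\ref{lem:sprinkle} and sharpness give $p_c\ge p+1/X(p)$ whenever $X(p)<\infty$. This is the lower bound, and it shows that $p_c>0$.

For the upper bound, let $p_0=0$ and $p_{j+1}=p_j+(1-\eta)/X_j$, where $X_j,T_j,S_j$ denote the values at $p_j$. We claim that, for all $j\ge0$,
\begin{equation}\label{eq:induction}
p_{j+1}\le2s,\qquad T_{j+1}\le T_0+10^5\,S_0/X_0,\qquad X_j/(2\eta)\le X_{j+1}<\infty.
\end{equation}
Assume this for all indices below $j$. Then $p_{j+1}\le\sum_{i\le j}1/X_i\le2/X_0\le2s$, and $X_{j+1}<\infty$ by Lemma~\ref{lem:sprinkle}. For $i<j$, Lemma~\ref{lem:doubling} and the induction hypothesis give
\[ S_{i+1}/X_{i+1}\le2\cdot10^4\cdot2\eta\;S_i/X_i=\tfrac25\,S_i/X_i. \]
By Lemma~\ref{lem:doubling} again,
\[ T_{j+1}\le T_0+6\cdot10^4\sum_{i\le j}S_i/X_i\le T_0+10^5\,S_0/X_0. \]
The right-hand side does not depend on $j$, and it is $\O(\Omega)$ by~\eqref{eq:initial}. So $11s^2T_{j+1}\le\eta$ for large $d$, and Lemma~\ref{lem:growth} gives
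\[ \frac1{X_{j+1}}\le\frac{1-(1-\eta)^2}{X_j}\le\frac{2\eta}{X_j}. \]
This completes the induction.

The $X_j$ are finite and tend to infinity, so $p_j\uparrow p_c$ by sharpness. Given $p<p_c$, apply Lemma~\ref{lem:growth} with $q=p_j$ and let $j\to\infty$. As $T_j=\O(\Omega)$ uniformly in $j$, we obtain $1/X(p)\ge(1-\O(s))(p_c-p)$.
\end{proof}

\section{Analysis of the old neighbours}\label{sec:old}

It remains to prove Proposition~\ref{prop:old}. Throughout this section $p=p_c-s^4$, so that~\eqref{eq:regime} holds. Distances in $\tree$ are called \emph{tree distances}.

\subsection{Densities of small configurations}

The goal of this subsection is Lemma~\ref{lem:shapes}. It says that a small tree with $n$ edges appears in $\tree$ with density close to $p^n$, unless the order of the exploration forbids it.

\begin{lemma}[First entry]\label{lem:entry}
For a finite non-empty $H\subset\Zd$, the sites $u$ with $u+H\subset\C$ have density at most $|H|\,p^{|H|-1}$.
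\end{lemma}

\begin{proof}
If $H\subset\C$, follow a path in $\C$ from $\orig$ until it first enters $H$, say at $w$. The event that $w$ can be reached in this way implies $w\in\C$. It is independent of the sites in $H\setminus\{w\}$, all of which must be occupied. Hence $\pp(H\subset\C)\le p^{|H|-1}\sum_{w\in H}\pp(w\in\C)$. Sum this over the translates of $H$.
\end{proof}

Call $x\in\C$ \emph{exceptional} if some $x'\in\C$ with $|x-x'|\le2$ is at tree distance more than $64$ from $x$.

\begin{lemma}[Long cycles]\label{lem:long}
The exceptional sites have density $\O(s^5)$.
\end{lemma}

\begin{proof}
Let $\tau^>(x)$ be the probability that a self-avoiding occupied path of more than $32$ steps joins $\orig$ to $x$. Splitting off the first $32$ steps gives $\tau^>\le p^{32}J^{*32}*\tau$. By~\eqref{eq:walks} and~\eqref{eq:regime},
\[ \sup_x\tau^>(x)=\O(p^{32}\Omega^{16}X)=\O(s^{12}). \]
Let $x,x'$ be as in the definition, with last common ancestor $w$. The tree paths from $w$ to $\orig$, $x$ and $x'$ are occupied and have disjoint interiors, and one of the last two has more than $32$ steps. By the BK inequality, the expected number of such pairs is at most
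\[ 2\sum_{w,x}\ \sum_{x':\,|x'-x|\le2}\tau(w)\,\tau(x-w)\,\tau^>(x'-w)=\O(X^2\Omega^2s^{12})=\O(s^2). \]
Now divide by $\chi$.
\end{proof}

\begin{lemma}[Further neighbours]\label{lem:further}
Let $H$ be a set of at most five sites, and let $z\notin H$ be adjacent to a site of $H$. The sites $u$ such that $u+H\subset\C$ and $u+z$ has a neighbour in $\C\setminus(u+H)$ have density $\O(s\,p^{|H|-1})$.
\end{lemma}

\begin{proof}
Fix a neighbour $h\in H$ of $z$, and let $x'\in\C\setminus(u+H)$ be adjacent to $u+z$. By Lemma~\ref{lem:long} we may assume that $u+h$ is not exceptional. The tree path from $u+h$ to $x'$ then has $j$ sites after its last visit to $u+H$, where $1\le j\le64$. Appending $u+z$ to this final piece gives a walk of $j+1$ steps from a site of $u+H$ to the different site $u+z$. By~\eqref{eq:walks}, there are $\O(\Omega^{\lfloor j/2\rfloor})$ such walks relative to $u$. By Lemma~\ref{lem:entry}, each contributes a density $\O(p^{|H|+j-1})$. The claim follows because $p^j\Omega^{\lfloor j/2\rfloor}=\O(s)$ for $1\le j\le64$.
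\end{proof}

\begin{definition}[Shapes]
A \emph{shape} is a finite subtree $F$ of the lattice, rooted at $\orig$, with its sites ordered by the rule in (E1). A \emph{copy} of $F$ is a translate $u+F$ in which every parent--child pair is a parent--child pair of $\tree$. Let $\rho(F)$ be the density of copies. The shape is \emph{admissible} if, for every site other than the root, the first of its lattice neighbours in $F$ is its parent.
\end{definition}

By (E1), the order $\prec$ on a copy agrees with the order of the shape. A shape whose only lattice adjacencies are its own edges is always admissible.

\begin{lemma}[Density of a shape]\label{lem:shapes}
Let $F$ be a shape with at most five sites. If $F$ is admissible, then $\rho(F)=p^{|F|-1}(1+\O(s))$. Otherwise $\rho(F)=0$.
\end{lemma}

\begin{proof}
The second claim follows from (E2). We prove the first by induction on $|F|$, starting from $\rho(\{\orig\})=1$. Let $z$ be the last site of $F$ and let $x$ be its parent. Then $z$ is a leaf, and $H=F\setminus\{z\}$ is an admissible shape.

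The translate $u+F$ is a copy exactly when $u+H$ is a copy, $u+x$ tests $u+z$, and this test finds an occupied site. By (E1), the whole copy $u+H$ is discovered before this test. So (E3) gives
\[ \rho(F)=p\,\big(\rho(H)-\beta\big), \]
where $\beta$ is the density of copies $u+H$ for which $u+x$ does not test $u+z$.

The single value $u=-z$ contributes at most $p^{|H|}$ to $\beta$, since then $\orig\notin u+H$ and all of $u+H$ must be occupied. For any other $u$ counted by $\beta$, (E2) shows that $u+z$ has a neighbour in $\C$ that precedes $u+x$. By admissibility, this neighbour is not in $u+H$. Lemma~\ref{lem:further} now gives $\beta=\O(s\,p^{|H|-1})$, which completes the induction.
\end{proof}

\subsection{Sorting the old neighbours}

The origin has no old neighbours. Let $x\in\C\setminus\{\orig\}$. Its parent is old. Any other neighbour $y$ of $x$ differs from $\orig$, because the occupied neighbours of $\orig$ are its children. By (E2), such a $y$ is old if and only if it has a neighbour $x'\in\C$ with $x'\prec x$. We call $x'$ a \emph{witness} for $(x,y)$. Since $\Zd$ is bipartite, the tree distance from $x$ to a witness is even. Thus
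\[ N(x)=\mathbf 1_{\{x\ne\orig\}}+N_2(x)+N_4(x)+N_6(x), \]
where $N_2$, $N_4$ and $N_6$ count the old neighbours, other than the parent, whose nearest witness is at tree distance $2$, $4$ and at least $6$. We will find the following averages, up to errors $\O(s^2)$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c||c}
$\mathbf 1_{\{x\ne\orig\}}$ & $N_2$ & $N_4$ & $N_6$ & $N$\\ \hline
$1$ & $\frac32-2s$ & $\frac72s$ & $0$ & $\frac52+\frac32s$
\end{tabular}
\end{center}
The first average is $1-1/\chi=1+\O(s^3)$. Proposition~\ref{prop:old} therefore follows from Lemmas~\ref{lem:N6}, \ref{lem:N4} and~\ref{lem:N2}.

\begin{lemma}[Distant witnesses]\label{lem:N6}
We have $\av{N_6}=\O(s^2)$.
\end{lemma}

\begin{proof}
Exceptional sites $x$ contribute $\O(\Omega s^5)$. For any other $x$, the tree path to a witness has some length $n$ with $6\le n\le64$, and together with $y$ it forms a closed walk of $n+2$ steps. By~\eqref{eq:walks} and Lemma~\ref{lem:entry}, the contribution of length $n$ is $\O(\Omega^{n/2+1}p^n)=\O(s^{n/2-1})=\O(s^2)$.
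\end{proof}

\subsection{Hexagons}

\begin{lemma}[Witnesses at tree distance four]\label{lem:N4}
We have $\av{N_4}=\frac72s+\O(s^2)$.
\end{lemma}

\begin{proof}
Let $x'\prec x$ be joined by a tree path $x,x_1,x_2,x_3,x'$. Since $x'$ is not deeper than $x$, the site $x_1$ is the parent of $x$ and $x_2$ is its grandparent. The \emph{top} of the path, meaning its site nearest to the root, is $x_2$, $x_3$ or $x'$. We call $(x,y,x')$ a \emph{hexagon} if $y$ is a common neighbour of $x$ and $x'$ with $|y-x_2|=3$. In a hexagon, $(x_2,x_1,x,y)$ and $(x_2,x_3,x',y)$ are shortest lattice paths with disjoint interiors. Up to translation, there are $\O(\Omega^3)$ possibilities for these two paths and the top.

If $(x,y)$ is counted by $N_4$, then $x_2$ is not a witness, so $|y-x_2|=3$ and $(x,y)$ extends to a hexagon. Conversely, take a hexagon in which $y$ has no neighbour in $\C$ outside the five sites of the tree path. Then $x'$ is the only witness for $(x,y)$, and this pair is counted by $N_4$. By Lemma~\ref{lem:further}, the other hexagons have density $\O(\Omega^3sp^4)=\O(s^2)$. So $\av{N_4}$ equals the density of hexagons, up to $\O(s^2)$.

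Let $a,b,c$ be the steps of $(x_2,x_1,x,y)$. No two of them are opposite, and the triples with a repeated step contribute $\O(\Omega^2p^4)=\O(s^2)$. There remain $\Omega(\Omega-2)(\Omega-4)$ triples with steps along three different axes. The steps of $(x_2,x_3,x',y)$ are a permutation of $a,b,c$ that neither starts with $a$ nor ends with $c$, so they are $cba$, $cab$ or $bca$. The table shows for which triples the tree path, rooted at its top, is an admissible shape with $x'\prec x$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c||c|c|c}
second path & extra adjacency & top $x_2$ & top $x_3$ & top $x'$\\ \hline\hline
$cba$ & none & $c<a$ & all & all\\
$cab$ & $x_1\sim x'$ & $c<a$ & $-c<a$ & none\\
$bca$ & $x\sim x_3$ & none & none & none
\end{tabular}
\end{center}
To check it, note that $x'\prec x$ is automatic if the top is $x_3$ or $x'$. If the top is $x_2$, it means that $x_3\prec x_1$, which in the first two rows is the condition $c<a$. So $x_3\prec x_1$ in every hexagon. The three rows now go as follows.
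\begin{itemize}
\item For $cba$ there is no extra adjacency, and the shape is admissible.
\item For $cab$, the shape is admissible exactly when $x_2$, the parent of $x_1$, precedes $x'$. This holds for top $x_2$ and fails for top $x'$. For top $x_3$, the sites $x_2=x_3-c$ and $x'=x_3+a$ are siblings, and the condition is $-c<a$.
\item For $bca$, the neighbour $x_3$ of $x$ precedes its parent $x_1$, so the shape is not admissible.
\end{itemize}
Each of the conditions $c<a$ and $-c<a$ holds for half of the triples. By Lemma~\ref{lem:shapes},
\[ \av{N_4}=\Big(\tfrac12+1+1+\tfrac12+\tfrac12\Big)\,\Omega(\Omega-2)(\Omega-4)\,p^4\,(1+\O(s))+\O(s^2)=\tfrac72s+\O(s^2).\qedhere \]
\end{proof}

\subsection{Squares}

\begin{lemma}[Witnesses at tree distance two]\label{lem:N2}
We have $\av{N_2}=\frac32-2s+\O(s^2)$.
\end{lemma}

\begin{proof}
Let $x_1$ be the parent of $x$. The sites $x'\prec x$ at tree distance two from $x$ are its grandparent and its elder siblings. If $x,x_1,x'$ lie on a line, then $x_1$ is the only common neighbour of $x$ and $x'$. Otherwise there is exactly one more, namely $y=x+x'-x_1$, and different $x'$ give different $y$. Therefore
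\begin{equation}\label{eq:N2}
\sum_{x\in\C}N_2(x)=\#\{\text{sites with a grandparent}\}+\#\{\text{pairs of siblings}\}-\#\{\text{straight two-edge paths in }\tree\}.
\end{equation}

Only $\orig$ and its children have no grandparent, so the first term has density $1-(1+\Omega p)/\chi=1+\O(s^3)$. The straight paths are the copies of $\Omega$ shapes rooted at an end and of $\Omega/2$ shapes rooted in the middle. By Lemma~\ref{lem:shapes}, their density is $\frac32\Omega p^2(1+\O(s))=\frac32s+\O(s^2)$.

For the siblings, let $K(x)$ be the number of children of $x$ and put $M=\Omega-N$. Given the exploration before the turn of $x$, the variable $K(x)$ is binomial with parameters $M(x)$ and $p$. The pairs of siblings thus have density
\begin{equation}\label{eq:siblings}
\tfrac12p^2\,\av{M(M-1)}=\tfrac12\Big((p\av M)^2-p\,(p\av M)+p^2\big(\av{N^2}-(\av N)^2\big)\Big).
\end{equation}
Here $p\av M=1+\O(s^3)$ by~\eqref{eq:balance}.

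We also need $\av{N^2}=\O(1)$. If $L(x)$ is the number of elder siblings of $x$, then $N\le2+L+N_4+N_6$. Grouping sites by their parent gives $\av{L^2}\le\av{K^3}$, which is $\O(1)$ because $K$ is conditionally binomial with mean at most $\Omega p\le2$. Moreover, $\av{(N_4+N_6)^2}\le\Omega\,(\av{N_4}+\av{N_6})=\O(1)$ by Lemmas~\ref{lem:N6} and~\ref{lem:N4}.

Hence~\eqref{eq:siblings} equals $\frac12-\frac12s+\O(s^2)$, and~\eqref{eq:N2} gives
\[ \av{N_2}=1+\big(\tfrac12-\tfrac12s\big)-\tfrac32s+\O(s^2)=\tfrac32-2s+\O(s^2).\qedhere \]
\end{proof}

This completes the proof of Proposition~\ref{prop:old}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
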